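\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\hX}{\hat{X}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\cO}{\mathscr{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Coag}{\mathrm{Coag}}
\newcommand{\Var}{\mathrm{Var}}
\renewcommand{\labelenumi}{\textup{(}\textit{\roman{enumi}}\textup{)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
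\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf Backward Genealogies of Continuous-State Branching Processes without Grey's Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the population defined by a flow of subordinators with an arbitrary branching mechanism. We show that its ancestral lineages are the pathwise unique solutions of one stochastic equation, driven by the time reversal of the noise of the flow. The genealogy of the total population is a Markov process of nested closed sets, which is represented, uniformly in time, by a collection of consecutive coalescents on $\N$. It determines the positions of the ancestors if and only if Grey's condition fails. We also find the law of its final state and characterize the collections of coalescents that arise in this way. This answers two questions of Foucart, Ma and Mallein.
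\end{abstract}
\textbf{Keywords:} Branching processes, consecutive coalescents, flow of subordinators, genealogy, Grey's condition, stochastic equations.

\section*{Introduction}

Continuous-state branching processes (CSBPs) describe the size of large populations whose members reproduce independently. Their genealogy can be encoded in several ways. The L\'evy trees of Duquesne and Le Gall \cite{DLG} are suited to branching mechanisms $\Psi$ that satisfy Grey's condition $\int^\infty\dd u/\Psi(u)<\infty$. The flows of subordinators of Bertoin and Le Gall \cite{BLG00} exist for every $\Psi$, and Dawson and Li \cite{DL} have constructed them from a white noise and a Poisson measure. Both encodings look forward in time.

The backward point of view on flows was developed by Foucart, Ma and Mallein \cite{FMM}. They introduced the inverse flow $\hX$, in which $\hX_t(y)$ is the ancestor at time $-t$ of the individual $y$ living at time $0$, and characterized a single lineage by a martingale problem. They proved that a Poisson sample of the population has a Markovian genealogy, which they called a consecutive coalescent. Under Grey's condition the ancestors at any past time form a discrete set, and they deduced the genealogy of the total population \cite[Theorem 4.24]{FMM}. Their article ends with two questions. The first asks for a description of the two-parameter flow $\hX$ beyond the case of Feller's diffusion. The second asks whether, without Grey's condition, the total genealogy can be represented by a collection of consecutive coalescents, as a backward counterpart of the Galton--Watson forests of Duquesne and Winkel \cite{DW}.

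Several works are related to these questions. Foucart and M\"ohle \cite{FM} found the long-term behaviour of the lineages, and the final partition into families, for all subcritical mechanisms. Johnston and Lambert \cite{JL} computed the law of the genealogy of finite samples, and Labb\'e \cite{Lab} encoded a population of finite size by a flow of partitions. Stochastic equations for inverse flows were considered by Bertoin and Le Gall \cite{BLG05} for bridges. For continuous flows driven by a white noise, including the Feller flow, the dual equation is known from A\"{\i}d\'ekon, Hu and Shi \cite{AHS} and from Yu \cite{Yu}, who approximates by flows of homeomorphisms.

In this article we answer both questions for every $\Psi$. The process may explode, have infinite mean, or be increasing. We first show that the inverse flow solves an explicit equation with negative jumps, driven by the reversed noise (Theorem \ref{thm:sde}). The proof needs no approximation of the coefficients. It rests on a second moment computation for lineages started from an exponential position.

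We then remove Grey's condition from the description of the total genealogy (Theorem \ref{thm:main}). The boundaries between families form a decreasing Markov process of closed sets, which is the almost sure limit, uniformly in time, of rescaled consecutive coalescents. Grey's condition turns out to mark an exact dichotomy (Theorem \ref{thm:dich}). When it fails, the position of every ancestor at every time can be read from the genealogy, and when it holds, this is impossible. The main tool is a law of large numbers for sampled ancestors which is valid at all times simultaneously. Finally, we prove a converse in the spirit of \cite{DW}: under natural regularity assumptions, a family of consecutive coalescents which is stable under thinning and time shifts comes from a branching mechanism (Theorem \ref{thm:class}).

The paper is organized as follows. Section \ref{sec:gen} collects known facts. Section \ref{sec:sde} deals with the stochastic equation and Section \ref{sec:genealogy} with the total genealogy. The converse is proved in Section \ref{sec:class}, and two examples are given in Section \ref{sec:ex}.

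\paragraph{Notation.} We write $\mathbf e_q$ for an exponential variable with parameter $q$, independent of the flow, $|B|$ for the Lebesgue measure of a set $B$, and $[x]$ for the set of positive integers not exceeding $x$. The letter $c$ denotes positive constants which may change from line to line. Statements of \cite{FMM} are numbered as in its arXiv version.

\section{Generalities on branching flows}\label{sec:gen}

\subsection{Flows of subordinators and their inverses}

A branching mechanism is a function
\[
\Psi(q)=\frac{\sigma^2}{2}q^2-\beta q+\int_0^\infty\big(e^{-qh}-1+qh\ind{h\le1}\big)\pi(\dd h),
\]
with $\sigma\ge0$, $\beta\in\R$ and $\int(1\wedge h^2)\pi(\dd h)<\infty$. We set $\bar\pi(h)=\pi((h,\infty))$. For $q>0$, let $v_t(q)\in(0,\infty)$ solve $\partial_tv_t(q)=-\Psi(v_t(q))$ with $v_0(q)=q$. Grey's condition is
\begin{equation}\tag{G}\label{G}
\Psi(u)>0\text{ for large }u\quad\text{and}\quad\int^\infty\frac{\dd u}{\Psi(u)}<\infty .
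\end{equation}
It holds when $\sigma>0$. By \cite{Grey}, $v_t(\infty)$ is finite for all $t>0$ under \eqref{G}, and infinite for all $t$ otherwise.

Let $W(\dd s,\dd u)$ be a white noise on $\R\times(0,\infty)$. Let $N(\dd s,\dd u,\dd h)$ be an independent Poisson measure on $\R\times(0,\infty)^2$ with intensity $\dd s\,\dd u\,\pi(\dd h)$, and $\tilde N$ its compensated version. For $t\ge s$, let $X_t=X_{s,t}(x)$ be the pathwise unique solution of
\begin{equation}\label{eq:forward}
X_t=x+\beta\int_s^tX_r\dd r+\sigma\int_s^t\!\int_0^{X_{r-}}\!W(\dd r,\dd u)+\int_s^t\!\int_0^{X_{r-}}\!\!\int_{(0,1]}h\,\dd\tilde N+\int_s^t\!\int_0^{X_{r-}}\!\!\int_{(1,\infty)}h\,\dd N,
\end{equation}
set equal to $\infty$ after explosion. These solutions form a flow of subordinators. This means that $x\mapsto X_{s,t}(x)$ is a possibly killed subordinator with Laplace exponent $v_{t-s}$, that it depends only on the noise between times $s$ and $t$, and that $X_{r,t}=X_{s,t}\circ X_{r,s}$ a.s.\ for $r\le s\le t$. In the finite mean case, see \cite[Theorems 3.1--3.3]{DL}. In general, the flow is the increasing limit of the flows obtained by discarding the atoms with $h$ above a large threshold; see also \cite[Theorem 1.2]{FL}.

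For $s\le t$ and $y>0$, set
\[
\hX_{s,t}(y)=\inf\{x\ge0:X_{-t,-s}(x)\ge y\},\qquad\hX_t=\hX_{0,t}.
\]
We use the left-continuous inverse because $\hX_{s,t}(y)\le x$ is then exactly equivalent to $y\le X_{-t,-s}(x)$. (For fixed $y$ it agrees a.s.\ with the right-continuous inverse used in \cite{FMM}, by Section \ref{sec:sde}.) The equivalence gives $\hX_{r,t}=\hX_{s,t}\circ\hX_{r,s}$ a.s., and also, as in \cite[Theorem 2.5]{FMM},
\begin{equation}\label{eq:exp}
\hX_t(\mathbf e_q)\text{ is exponential with parameter }v_t(q).
\end{equation}

\subsection{Poisson boxes and consecutive coalescents}

A consecutive partition $C=(C_1,C_2,\dots)$ is a partition of $\N$ into intervals, listed in increasing order. Its restriction to $[x]$ is $C_{|[x]}$, which has $\#C_{|[x]}$ blocks. The blocks of $\Coag(C,C')$ are the sets $\bigcup_{i\in C'_j}C_i$. A random consecutive partition has i.i.d.\ block sizes if these sizes are read from an i.i.d.\ sequence in $\N\cup\{\infty\}$, stopped at its first infinite term. A consecutive coalescent is a Markov process, started from the partition into singletons, whose transitions are coagulations by independent partitions with i.i.d.\ block sizes.

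\begin{lemma}\label{lem:box}
Let $X$ be a possibly killed subordinator with exponent $\phi$ and inverse $\hX$. Let $J_1<J_2<\cdots$ be an independent Poisson process with intensity $\theta$. Let $C$ be the partition in which $i\sim j$ if and only if $\hX(J_i)=\hX(J_j)$.
\begin{enumerate}
\item There are a Poisson process $J'_1<J'_2<\cdots$ with intensity $\phi(\theta)$ and an independent i.i.d.\ sequence $(Z_i)$, with
\[
\E[(1-z)^{Z_1}]=1-\phi(\theta z)/\phi(\theta),\qquad z\in(0,1],
\]
such that, up to the first infinite $Z_i$, the block $C_i$ has size $Z_i$ and its points are sent to $J'_i$.
\item If $X$ has no drift, then $J_1=\tilde X(J'_1)+U$, where $\tilde X$ is a subordinator with exponent $\phi(\theta+\cdot)-\phi(\theta)$, and $(J'_i)$, $\tilde X$ and $((Z_i),U)$ are independent.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (\textit{i}) is \cite[Lemma 4.8 and Remark 4.9]{FMM}. For (\textit{ii}) we use the same construction. Take the Poisson process of jumps of $X$, continued after the first infinite jump, and attach to a jump of size $x$ an independent Poisson process with intensity $\theta$ on $(0,x)$. The jumps which carry no point define $\tilde X$. The other jumps form an independent marked Poisson process. Their locations are the $J'_i$, their numbers of points are the $Z_i$, and $U$ is the position of the first point in the first of them.
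\end{proof}

\section{A stochastic equation for the inverse flow}\label{sec:sde}

Let $\hat W$ and $\hat N$ be the images of $W$ and $N$ under $s\mapsto-s$, and let $\cH=L^2(\dd u)\oplus L^2(\dd u\,\pi(\dd h))$. For a predictable $\cH$-valued process $k=(k^0,k^1)$, write
\[
\int_0^tk_s\,\dd\Xi_s=\int_0^t\!\!\int k^0_s(u)\,\hat W(\dd s,\dd u)+\int_0^t\!\!\iint k^1_s(u,h)\big(\hat N(\dd s,\dd u,\dd h)-\dd s\,\dd u\,\pi(\dd h)\big).
\]
When $k$ is constant we denote this integral by $\Xi_t(k)$, so that $\E[\Xi_t(k)\Xi_t(k')]=t\langle k,k'\rangle$. For $y\ge0$, set
\[
g(y)=\big(\sigma\ind{u\le y},\,(y-u)^+\wedge h\big),\qquad b(y)=\frac{\sigma^2}2-\beta y+\int_0^\infty\pi(\dd h)\int_0^y\big(h\ind{h\le1}-r\wedge h\big)\dd r .
\]
The function $b$ is continuous on $[0,\infty)$, locally Lipschitz on $(0,\infty)$, and satisfies $-c(1+y^2)\le b(y)\le c(1+y)$. For $y'\le y\le K$, the difference $\ell(u,h)=(y-u)^+\wedge h-(y'-u)^+\wedge h$ satisfies
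\begin{equation}\label{eq:ell}
0\le\ell\le(y-y')\wedge h,\qquad\int\ell\,\dd u\le(K\wedge h)(y-y'),\qquad\int\ell^2\dd u\le(K\wedge h)^2(y-y').
\end{equation}
Hence $g(y)\in\cH$, with no moment assumption on $\pi$, and
\begin{equation}\label{eq:holder}
\|g(y)-g(y')\|^2\le c(1+K^2)|y-y'|\qquad\text{for }y,y'\le K .
\end{equation}
We consider non-negative c\`adl\`ag solutions of
\begin{equation}\label{eq:sde}
Y_t=Y_0+\int_0^tb(Y_s)\dd s-\int_0^tg(Y_{s-})\,\dd\Xi_s ,
\end{equation}
adapted to a filtration $(\mathcal F_t)$ in which the reversed noise has independent increments.

\begin{theorem}\label{thm:sde}
For every branching mechanism and every $y>0$, the process $(\hX_t(y),t\ge0)$ has a c\`adl\`ag version, which is the pathwise unique solution of \eqref{eq:sde} started from $y$. It stays in $(0,\infty)$, and two such solutions coincide from the time they meet.
\end{theorem}

\begin{remark}
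The noise is the same for all $y$, so \eqref{eq:sde} determines the whole two-parameter flow. At an atom $(s,u,h)$ of $\hat N$, the lineages in $[u,u+h]$ merge at $u$ and those above move down by $h$. This is the map that appears in the one-point generator of \cite[Theorem 5.1]{FMM}.
\end{remark}

The proof relies on two lemmas. The first one uses the Yamada--Watanabe method, in the form adapted to jumps in \cite{FuLi,DL}. For a solution $Y$ and $K>1$, let $\tau_K=\inf\{t:Y_t\notin(1/K,K)\}$.

\begin{lemma}\label{lem:unique}
Let $Y$ and $Y'$ be solutions of \eqref{eq:sde} with positive initial values. Set $V(y)=y-\log y$ and $\epsilon=\E|Y_0-Y'_0|$. Then
\[
\P(\tau_K\le T\mid\mathcal F_0)\le\frac{e^{cT}V(Y_0)}{\log K},\qquad\E\Big[\sup_{t\le T\wedge\tau_K\wedge\tau'_K}|Y_t-Y'_t|\Big]\le c_{K,T}\,(\epsilon+\sqrt\epsilon).
\]
\end{lemma}

\begin{proof}
A jump from $y>0$ lands in $[u\wedge y,y]$, so $Y$ is positive on $[0,\tau_K]$. Using the identity $\int_0^y\log\frac y{y-r\wedge h}\dd r=h\wedge y$, It\^o's formula shows that the drift of $V(Y)$ at $y$ is
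\[
b(y)+\beta+\int\big(h\wedge y-h\ind{h\le1}\big)\pi(\dd h)\le b(y)+\beta+y\bar\pi(1)\le cV(y).
\]
Thus $e^{-c(t\wedge\tau_K)}V(Y_{t\wedge\tau_K})$ is a supermartingale. Since $V\ge\log K$ outside $(1/K,K)$, the first bound follows.

Let $D=Y-Y'$ and $\tau=\tau_K\wedge\tau'_K$. Choose even $C^2$ functions $\varphi_n(x)\uparrow|x|$ with $|\varphi_n'|\le1$ and $0\le|x|\varphi''_n(x)\le2/n$. Before $\tau$, the Gaussian part contributes at most $\sigma^2/n$ to the drift of $\varphi_n(D)$. A jump changes $|D|$ into $|D|-\ell$, with $\ell\le|D|$ as in \eqref{eq:ell}. The corresponding Taylor remainder is
\[
\ell^2\int_0^1(1-r)\varphi''_n(|D|-r\ell)\,\dd r\le\frac{2\ell^2}{n|D|},
\]
because $|D|-r\ell\ge(1-r)|D|$. By \eqref{eq:ell}, the jumps contribute at most $\frac2n\int(K\wedge h)^2\pi(\dd h)$. Letting $n\to\infty$ gives
\[
\E|D_{t\wedge\tau}|\le\epsilon+c_K\int_0^t\E|D_{s\wedge\tau}|\,\dd s .
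\]
We conclude with Gronwall's lemma, \eqref{eq:holder} and Doob's inequality.
\end{proof}

\begin{lemma}\label{lem:step}
Let $m(\dd y)=\theta e^{-\theta y}\dd y$ with $\theta>0$. As $\delta\to0$,
\[
\int m(\dd y)\,\E\Big[\big(\hX_\delta(y)-y+\Xi_\delta(g(y))\big)^2\Big]=o(\delta).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:exp}, $\int e^{-\theta y}\E[\hX_\delta(y)]\dd y=1/(\theta v_\delta(\theta))$. Differentiating in $\theta$ and writing $v=v_\delta(\theta)$, $v'=v'_\delta(\theta)$, we get $\E[\mathbf e_\theta\hX_\delta(\mathbf e_\theta)]=1/(\theta v)+v'/v^2$. Since $v=\theta-\delta\Psi(\theta)+o(\delta)$ and $v'=1-\delta\Psi'(\theta)+o(\delta)$,
\begin{equation}\label{eq:second}
\frac1\delta\int m(\dd y)\E\big[(\hX_\delta(y)-y)^2\big]=\frac2\delta\Big(\frac{1-v'}{v^2}+\frac1{\theta^2}-\frac1{\theta v}\Big)\longrightarrow\frac{2(\theta\Psi'(\theta)-\Psi(\theta))}{\theta^3}.
\end{equation}
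This limit is also equal to
\[
\frac{\sigma^2}\theta+\int\pi(\dd h)\int_0^\infty e^{-\theta r}(r\wedge h)^2\dd r=\int\|g(y)\|^2m(\dd y).
\]
Define $k_\delta(y)\in\cH$ by $\langle k_\delta(y),k\rangle=-\delta^{-1}\E[(\hX_\delta(y)-y)\Xi_\delta(k)]$ for all $k\in\cH$. By the Cauchy--Schwarz inequality and \eqref{eq:second}, $k_\delta$ stays bounded in $L^2(m;\cH)$. Expanding the square in the statement, we see that it suffices to prove that $k_\delta\to g$ weakly in this space. The functions $y\mapsto e^{-jy}k$, with $j\ge0$ and $k\in\cH$, are total. So we need only show that, for $q>0$ and $k\in\cH$,
\begin{equation}\label{eq:weak}
\int_0^\infty qe^{-qy}\langle k_\delta(y),k\rangle\dd y\longrightarrow\int_0^\infty qe^{-qy}\langle g(y),k\rangle\dd y .
\end{equation}

Write $X_s(x)=X_{-\delta,s-\delta}(x)$ for $s\le\delta$. Since $\int qe^{-qy}\hX_\delta(y)\dd y=\int e^{-qX_\delta(x)}\dd x$, the left side of \eqref{eq:weak} is
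\[
-\frac1\delta\int_0^\infty\E\big[e^{-qX_\delta(x)}\Xi_\delta(k)\big]\dd x .
\]
The integrand $k$ is deterministic, so $\Xi_\delta(k)$ is also the integral of $k$ against the forward noise on $[-\delta,0]$. Set $w=v_{\delta-s}(q)$ and $\chi_w=(\sigma w,1-e^{-wh})$. By It\^o's formula and \eqref{eq:forward}, $s\mapsto e^{-wX_s(x)}$ is a bounded martingale. Its integrand with respect to the forward noise is $-e^{-wX_{s-}(x)}\chi_w\ind{u\le X_{s-}(x)}$, understood as $0$ after explosion. The left side of \eqref{eq:weak} therefore equals
\[
\frac1\delta\int_0^\delta\dd s\int_0^\infty\dd x\;\E\Big[e^{-wX_s(x)}\big\langle\chi_w\ind{u\le X_s(x)},k\big\rangle\Big].
\]
For small $\delta$ we have $e^{-wz}\|\chi_w\ind{u\le z}\|\le ce^{-qz/2}$ for all $z$. The expectation is thus bounded by $ce^{-xv_s(q/2)}\le ce^{-qx/4}$. By dominated convergence, the limit is
\[
\int_0^\infty e^{-qx}\langle\chi_q\ind{u\le x},k\rangle\dd x=\langle q^{-1}e^{-qu}\chi_q,k\rangle .
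\]
A direct integration gives $\int qe^{-qy}g(y)\dd y=q^{-1}e^{-qu}\chi_q$, which proves \eqref{eq:weak}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sde}]
Let $Y_t=\hX_t(\mathbf e_1)$, fix $T$, and take $\theta=\min_{t\le T}v_t(1)$ in Lemma \ref{lem:step}. By \eqref{eq:exp}, the law of $Y_t$ is at most $c\,m$ for all $t\le T$. By the cocycle property and \eqref{eq:second}, $Y$ is continuous in $L^2$, and we take a predictable version of it.

A direct integration gives $\E[b(\mathbf e_q)]=\Psi(q)/q^2$. With \eqref{eq:exp}, this yields
\[
\E[\hX_\delta(\mathbf e_q)]-\frac1q=\frac1{v_\delta(q)}-\frac1q=\int_0^\delta\E\big[b(\hX_s(\mathbf e_q))\big]\dd s\qquad\text{for all }q>0 .
\]
By uniqueness of Laplace transforms, $\E[\hX_\delta(y)]-y=\int_0^\delta\E[b(\hX_s(y))]\dd s$ for a.e.\ $y$. Let $\delta=T/n$ and $t_j=j\delta$. Since $Y_{t_j}$ has a density, the variables
\[
R_j=Y_{t_{j+1}}-Y_{t_j}-\int_{t_j}^{t_{j+1}}b(Y_s)\dd s+\int_{t_j}^{t_{j+1}}g(Y_{t_j})\,\dd\Xi_s,\qquad0\le j<n,
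\]
are martingale differences. By Lemma \ref{lem:step}, $\E[R_j^2]=o(\delta)+O(\delta^2)$ uniformly in $j$, so $\sum_jR_j\to0$ in $L^2$. By \eqref{eq:holder} and the $L^2$ continuity of $Y$, whose moments are bounded, the sum of the stochastic integrals converges in $L^2$ to $\int_0^Tg(Y_s)\dd\Xi_s$. As $T$ is arbitrary, $Y$ has a c\`adl\`ag version which solves \eqref{eq:sde}. Conditioning on $\mathbf e_1$, the same is true of $\hX(y)$ for a.e.\ $y$.

Now fix any $y>0$, and choose $y_n\uparrow y$ and $y'_n\downarrow y$ among these good points. By Lemma \ref{lem:unique}, $\hX(y_n)$ and $\hX(y'_n)$ converge in probability, locally uniformly in time, to the same solution of \eqref{eq:sde}. Since $\hX_t(y_n)\le\hX_t(y)\le\hX_t(y'_n)$, this solution is a version of $\hX(y)$. Positivity and uniqueness follow from Lemma \ref{lem:unique}. Applying that lemma after the meeting time of two solutions gives the last assertion.
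\end{proof}

From now on, we use these solutions for rational $y$, and we set $\hX_t(0)=0$ and
\[
\hX_t(y)=\sup\{\hX_t(r):r\in\mathbb Q,\ 0<r<y\}
\]
for all $t\ge0$ and $y>0$. By Lemma \ref{lem:unique}, for each fixed $y>0$ this process is indistinguishable from the solution started from $y$. For each fixed $t$, it is a.s.\ the inverse of $X_{-t,0}$.

The starting point $0$ behaves differently.

\begin{proposition}
Pathwise uniqueness for \eqref{eq:sde} started from $0$ fails if and only if $\sigma=0$ and \eqref{G} holds.
\end{proposition}

\begin{proof}
By dominated convergence, $\hX(0+)$ has a version which is a solution started from $0$. By \eqref{eq:exp}, $\E[\hX_t(0+)]=1/v_t(\infty)$. Let $Y$ be any solution started from $0$. The jumps preserve order, so $Y$ cannot cross $\hX(r)$, $r>0$, without meeting it, and then they coincide. Hence $Y_t\le\hX_t(0+)$. If \eqref{G} fails, this forces $Y=0$. If \eqref{G} holds and $\sigma=0$, then $0$ and $\hX(0+)$ are distinct solutions.

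If $\sigma>0$, then $b(0)>0$ and $g(0)=0$, so $Y$ cannot vanish on an initial interval. By Lemma \ref{lem:unique}, $Y_\epsilon>0$ a.s.\ for each $\epsilon>0$, and $Y_t=\hX_{\epsilon,t}(Y_\epsilon)\ge\hX_{\epsilon,t}(0+)$. Thus $\E[Y_t]\ge1/v_{t-\epsilon}(\infty)$. Letting $\epsilon\to0$ gives $Y_t=\hX_t(0+)$ a.s.
\end{proof}

\section{Genealogy of the total population}\label{sec:genealogy}

\subsection{A collection of consecutive coalescents}

Let $\cO(t)$ be the open set of points $y>0$ in a neighbourhood of which $\hX_t$ is constant. Since rational lineages coalesce when they meet, $\cO(t)$ increases with $t$. We set
\[
\cO(\infty)=\bigcup_{t<\infty}\cO(t),\qquad\cR(t)=[0,\infty)\setminus\cO(t),
\]
and we call $\cR$ the genealogy of the population. It is a nested interval partition, in the spirit of \cite{FLS}. For fixed $t<\infty$, $\cR(t)$ is a.s.\ the closed range of $X_{-t,0}$. Under \eqref{G}, the components of $\cO(t)$ are, up to their endpoints, the blocks of the partition $\mathscr C(t)$ of \cite[Theorem 4.24]{FMM}.

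To couple all Poisson samples we attach levels to individuals, as in \cite{KR}. Let $\Pi$ be a Poisson process on $(0,\infty)^2$ with unit intensity, independent of the noise, and let
\[
S^\lambda=\{y:(y,l)\in\Pi\text{ for some }l\le\lambda\}=\{J^\lambda_1<J^\lambda_2<\cdots\}.
\]
Define $C^\lambda(t)$ by putting $i\sim j$ if and only if $\hX_t(J^\lambda_i)=\hX_t(J^\lambda_j)$. In $C^\lambda(\infty)$, we put $i\sim j$ if this holds for some $t$. By \cite[Theorem 4.10 and Lemma 4.13]{FMM}, $C^\lambda$ is a consecutive coalescent. Its transition from time $t$ to time $t+s$ is the coagulation by an independent copy of $C^{v_t(\lambda)}(s)$, and $k\ge2$ given consecutive blocks merge at time $t$ at rate
\begin{equation}\label{eq:rates}
\frac{\sigma^2}2v_t(\lambda)\ind{k=2}+v_t(\lambda)^{k-1}\int_0^\infty\frac{h^k}{k!}e^{-v_t(\lambda)h}\pi(\dd h).
\end{equation}

The $p$-thinning of a partition of $\N$ is obtained by keeping each integer independently with probability $p$ and relabelling in increasing order. The levels of the points of $S^\lambda$ are i.i.d.\ uniform on $(0,\lambda)$. Hence, given $(C^{\lambda'},\lambda'\ge\lambda)$, the process $C^{p\lambda}$ is the $p$-thinning of $C^\lambda$, the same integers being kept at all times. Together with \eqref{eq:rates}, this specifies the law of the collection $(C^\lambda,\lambda>0)$ without reference to the flow.

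For closed sets $R,R'\subset[0,\infty)$, let $d(R,R')$ be the Hausdorff distance between $e^{-R}\cup\{0\}$ and $e^{-R'}\cup\{0\}$. Define
\begin{gather*}
\cR^\lambda(t)=\{0\}\cup\{i/\lambda:\ i\not\sim i+1\text{ in }C^\lambda(t)\},\\
L^\lambda(R,y)=\lambda\,|R\cap[0,y]|+\sum_I\big(1-e^{-\lambda|I\cap[0,y]|}\big),\qquad\Lambda_t(R,y)=\limsup_{n\to\infty}\frac{L^n(R,y)}{v_t(n)},
\end{gather*}
where $I$ runs over the components of $(0,\infty)\setminus R$.

\begin{theorem}\label{thm:main}
Let $\Psi$ be any branching mechanism.
\begin{enumerate}
\item Almost surely, all the lineages $t\mapsto\hX_t(y)$, $y>0$, are c\`adl\`ag, and any two of them coincide from the time they meet.
\item Almost surely, $\sup_{t\in[0,\infty]}d(\cR^\lambda(t),\cR(t))\to0$ as $\lambda\to\infty$.
\item The process $(\cR(t),t\ge0)$ is Markov. When \eqref{G} fails, for all $s,t\ge0$,
\begin{equation}\label{eq:markov}
\cO(t+s)=\cO(t)\cup\{y>0:\Lambda_t(\cR(t),y)\in\cO'\}\quad\text{a.s.},
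\end{equation}
where $\cO'$ has the law of $\cO(s)$ and is independent of $(\cR(r),r\le t)$.
\item Assume $\Psi\not\equiv0$. Set $\gamma=\Psi'(0+)$ if $\Psi'(0+)>0$, $\gamma=\Psi'(\infty)$ if $\Psi'(\infty)<0$, and $\gamma=0$ otherwise. Then $\cR(\infty)$ is distributed as the closed range of a subordinator with Laplace exponent
\[
\Phi(q)=\exp\Big(\gamma\int_1^q\frac{\dd u}{\Psi(u)}\Big),
\]
where $\Phi\equiv1$ if $\gamma=0$. In particular, a.s.\ every pair of individuals has a common ancestor if and only if $\Psi'(0+)\le0\le\Psi'(\infty)$.
\end{enumerate}
\end{theorem}

The next theorem shows that the genealogy determines the inverse flow exactly when Grey's condition fails.

\begin{theorem}\label{thm:dich}
\begin{enumerate}
\item If \eqref{G} fails, then a.s.\ $t\mapsto\hX_t$ is a c\`adl\`ag path in the space of continuous functions on $[0,\infty)$ and, locally uniformly in $(t,y)\in[0,\infty)^2$,
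\begin{equation}\label{eq:recover}
\hX_t(y)=\lim_{\lambda\to\infty}\frac{\#C^\lambda_{|[\lambda y]}(t)}{v_t(\lambda)}=\lim_{\lambda\to\infty}\frac{L^\lambda(\cR(t),y)}{v_t(\lambda)}.
\end{equation}
\item If \eqref{G} holds, then for every $t>0$,
\[
\E\Big[\Var\big(\hX_t(0+)\,\big|\,\cR(s),s\ge0\big)\Big]\ge\frac{|v_1''(v_t(\infty))|}{v_{t+1}(\infty)}>0 .
\]
Thus the inverse flow is a function neither of $\cR$ nor of the collection $(C^\lambda,\lambda>0)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Under \eqref{G}, parts (\textit{iii}) and (\textit{iv}) of Theorem \ref{thm:main} are \cite[Theorem 4.24]{FMM}. The subcritical case of (\textit{iv}) is due to Foucart and M\"ohle \cite{FM}. For a single time $t$, recovering $\hX_t$ from $\cR(t)$ is a classical construction of local time, see \cite{FT}. The point of \eqref{eq:recover} is that there are no exceptional times.
\end{remark}

\subsection{A law of large numbers at all times}

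Let $A^\lambda_t(y)$ be the number of distinct points in $\hX_t(S^\lambda\cap(0,y])$. It is non-decreasing in $\lambda$ and in $y$. Since $\Pi$ is independent of the noise, the sampled lineages are solutions of \eqref{eq:sde}, and so $A^\lambda_t(y)$ is non-increasing in $t$. If \eqref{G} fails, then $\min_{t\le T}v_t(\lambda)=\lambda\wedge v_T(\lambda)$ tends to $\infty$ with $\lambda$, although possibly very slowly.

\begin{lemma}\label{lem:lln}
Assume that \eqref{G} fails, and let $T,K>0$. Almost surely, for all large $\lambda$, all $t\le T$ and all $y\le K$,
\[
\big|A^\lambda_t(y)-v_t(\lambda)\hX_t(y)\big|\le5\sqrt{v_t(\lambda)}\,\log v_t(\lambda).
\]
\end{lemma}

\begin{proof}
Note that $\sigma=0$. It suffices to argue on the event $\Omega_H=\{\sup_{t\le T+1}\hX_t(K+1)<H\}$ for a fixed $H$. Constants may depend on $H$ and $T$.

\emph{Discretization.} For a large integer $n$, set $\epsilon_n=\sqrt n\log n$, $\delta=n^{-3}$ and $t_j=j\delta$. For $j\le T/\delta$ and $i\in\{n-1,n+2\}$, define $\lambda_{j,i}$ by $v_{t_j}(\lambda_{j,i})=i$. This is possible because $v_{t_j}(\infty)=\infty$. Since $|\Psi(u)|\le cu^2$ for $u\ge1$, we have $v_t(\lambda_{j,i})=i+O(1/n)$ on $[t_j,t_{j+1}]$.

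Fix $(j,i)$, and write $S=S^{\lambda_{j,i}}\cap(0,K+1]$, $A_t=A_t^{\lambda_{j,i}}$ and $B_t=\hX_t(S)$. Let $B_{t-}$ be the set of left limits at time $t$ of the lineages started from $S$. Call a finite set $B\subset(0,\infty)$ \emph{regular} if
\[
|\#(B\cap(0,z])-nz|\le\epsilon_n\qquad\text{for all }z\le\max B .
\]
For fixed $t\in[t_j,t_{j+1}]$, Lemma \ref{lem:box} shows that $B_t$ is an initial segment of a Poisson process with intensity $n+O(1)$. By the exponential maximal inequality,
\begin{equation}\label{eq:irregular}
\P\big(B_t\subset(0,H]\text{ and }B_t\text{ is not regular}\big)\le2e^{-c(\log n)^2}.
\end{equation}
Call an atom $(s,u,h)$ of $\hat N$ \emph{large} if $u\le H$ and $h>1/n$. Large atoms arrive at rate $H\bar\pi(1/n)\le cn^2$. For $y\in S$ and $t\in[t_j,t_{j+1}]$, let $M_t(y)$ be the compensated integral of $(\hX_{s-}(y)\wedge H-u)^+\wedge h$ over $s\in(t_j,t]$ and $h\le1/n$. We claim that on $\Omega_H$, outside an event of probability $O(e^{-c(\log n)^2})$, the following hold.
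\begin{itemize}
\item[(a)] The sets $B_{t_j}$ and $B_{t_{j+1}-}$ are regular, and so is $B_{s-}$ at every time $s\in(t_j,t_{j+1}]$ of a large atom.
\item[(b)] For all $y\in S$, $\sup_{t\in[t_j,t_{j+1}]}|M_t(y)|\le n^{-1/2}$.
\item[(c)] The set $S$ has a point in $(K,K+1]$.
\end{itemize}
For (a), use \eqref{eq:irregular} and the compensation formula, noting that $B_{s-}$ is predictable and equals $B_s$ a.s.\ for fixed $s$. For (b), the martingale $M(y)$ has jumps at most $1/n$ and predictable bracket at most $c\delta$. Bernstein's inequality for martingales, applied conditionally on $\Pi$ and on the past at time $t_j$, bounds the probability of failure for one lineage by
\[
2\exp\Big(-\frac{n^{-1}}{2(c\delta+n^{-3/2}/3)}\Big)\le2e^{-c\sqrt n}.
\]
If $B_{t_j}$ is regular and contained in $(0,H]$, there are only $O(n)$ distinct lineages to consider, and (b) follows.

We treat (c) separately, since it needs no probability estimate. It holds a.s.\ for all $(j,i)$ once $n$ is large, because $\min_{j,i}\lambda_{j,i}\to\infty$; the claim above is needed only for (a) and (b). There are $O(n^3)$ pairs $(j,i)$. By the Borel--Cantelli lemma, a.s.\ on $\Omega_H$, properties (a)--(c) hold for all $(j,i)$ and all large $n$. The rest of the proof is deterministic.

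\emph{Effect of a large atom.} Let $(s,u,h)$ be a large atom and let $z\in B_{s-}$. The lineage at $z$ moves down by $z\wedge(u+h)-z\wedge u$. Its rank decreases by the number of points of $B_{s-}$ in $(z\wedge u,z\wedge(u+h)]$, up to an error of at most $1$. Using the regularity of $B_{s-}$ at the three points $z$, $z\wedge u$ and $z\wedge(u+h)$, we get
\begin{equation}\label{eq:after}
|A_s(y)-n\hX_s(y)|\le3\epsilon_n+1\qquad\text{for all }y\in S .
\end{equation}
This bound also holds for $s=t_j$.

\emph{Between large atoms.} The times of the large atoms cut $[t_j,t_{j+1})$ into intervals $[s,s')$. On such an interval, the drift $b$ and the compensator of the large atoms move a lineage by at most $cn^2\delta=c/n$. By (b), the oscillation of $\hX(y)$ on $[s,s')$ is at most $3n^{-1/2}$ for every $y\in S$. For $t\in[s,s')$, the rank $A_t(y)$ is at most $A_s(y)$, and at least the rank of $\hX_{s'-}(y)$ in the regular set $B_{s'-}$. With \eqref{eq:after}, this gives
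\[
|A_t(y)-n\hX_t(y)|\le3\epsilon_n+1+3\sqrt n\le4\epsilon_n\qquad\text{for }y\in S,\ t\in[t_j,t_{j+1}).
\]
By (c), any $y\le K$ lies between two consecutive points of $S\cup\{0\}$, whose values of $A_t$ differ by at most $1$. By monotonicity, the bound extends to all $y\le K$, with $4\epsilon_n+1$ on the right.

\emph{Conclusion.} Given $t\le T$ and a large $\lambda$, take $n=\lfloor v_t(\lambda)\rfloor$ and $j$ such that $t\in[t_j,t_{j+1})$. Then $n-1\le v_{t_j}(\lambda)\le n+2$, that is $\lambda_{j,n-1}\le\lambda\le\lambda_{j,n+2}$. Monotonicity in $\lambda$ gives
\[
|A^\lambda_t(y)-v_t(\lambda)\hX_t(y)|\le4\epsilon_n+1+H\le5\epsilon_n .\qedhere
\]
\end{proof}

\subsection{Proofs of the theorems}

We shall use the fact that a.s.
\begin{equation}\label{eq:eta}
\eta_\lambda:=\sup_{i\ge1}\big|e^{-J^\lambda_i}-e^{-i/\lambda}\big|\underset{\lambda\to\infty}{\longrightarrow}0 .
\end{equation}
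It follows from the law of large numbers for $\#(S^\lambda\cap(0,y])$ at rational $y$, and from monotonicity.

\begin{proof}[Proof of Theorem \ref{thm:dich}]
(\textit{i}) By Lemma \ref{lem:lln}, a.s.
\begin{equation}\label{eq:unif}
\sup_{t\le T,\,y\le K}\big|A^\lambda_t(y)/v_t(\lambda)-\hX_t(y)\big|\longrightarrow0 .
\end{equation}
For fixed $\lambda$, a short enough subinterval of $[0,K]$ contains at most one point of $S^\lambda$, so $A^\lambda_t$ varies by at most $1$ on it. Hence the family $(\hX_t,t\le T)$ is equicontinuous on $[0,K]$. As the rational lineages are c\`adl\`ag, so is $t\mapsto\hX_t$ for the locally uniform topology. With $J_0^\lambda=0$, we have
\[
\#C^\lambda_{|[\lambda y]}(t)=A^\lambda_t\big(J^\lambda_{\lfloor\lambda y\rfloor}\big).
\]
The first limit in \eqref{eq:recover} now follows from \eqref{eq:unif}, \eqref{eq:eta} and equicontinuity.

For the second limit, by Fubini's theorem we may fix a realization of the flow for which \eqref{eq:unif} holds for almost every $\Pi$. Then, for any $(\lambda,t,y)$, the variable $A^\lambda_t(y)$ counts the sampled points in $\cR(t)\cap[0,y]$ and the components of $\cO(t)$ which contain a sampled point of $[0,y]$. It is a sum of independent Poisson and Bernoulli variables, with mean $L=L^\lambda(\cR(t),y)$ and variance at most $L$. So $|A^\lambda_t(y)-L|\le2\sqrt L$ with probability at least $3/4$. Consider any sequence of triples with $\lambda\to\infty$, $t\le T$ and $y\le K$. Along it, \eqref{eq:unif} yields
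\[
\big|L/v_t(\lambda)-\hX_t(y)\big|\le2\sqrt L/v_t(\lambda)+o(1).
\]
Since $\hX_t(y)$ is bounded and $v_t(\lambda)\to\infty$, the ratio $L/v_t(\lambda)$ is bounded, and the right side tends to $0$.

(\textit{ii}) By martingale convergence, it suffices to prove the bound when we condition on finitely many sets $\cR(s_1),\dots,\cR(s_m)$, with $0<s_1<\dots<s_m$. We may assume that $t=s_j$ and $t+1=s_l$ for some $j<l$. Set $\theta_i=v_{s_i}(\infty)$ and $f_i=v_{s_{i+1}-s_i}$, so that $f_i(\theta_i)=\theta_{i+1}$.

Under \eqref{G}, the subordinators of the flow are compound Poisson. The jump locations of $X_{-s_1,0}$, continued after killing if necessary, form a Poisson process $P_1$ with intensity $\theta_1$, independent of $\cR(s_1)$. Apply Lemma \ref{lem:box} successively to $X_{-s_{i+1},-s_i}$ and $P_i$, for $i=1,\dots,m-1$. Each step produces a Poisson process $P_{i+1}$ with intensity $\theta_{i+1}$, a subordinator $\tilde X_i$, and a pair $(Z^i,U_i)$. By induction, the set $\cR(s_1)$, the subordinators $\tilde X_i$, the pairs $(Z^i,U_i)$ and $P_m$ are all independent. Moreover, $\xi_i:=\min P_i=\hX_{s_i}(0+)$ satisfies
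\[
\xi_i=\tilde X_i(\xi_{i+1})+U_i .
\]
Let $\mathcal B$ be generated by $\cR(s_1)$, the pairs $(Z^i,U_i)$ and $P_m$. The set $\cR(s_{i+1})$ is obtained by grouping the intervals of $\cR(s_i)$ according to the sizes $Z^i$, so all the sets $\cR(s_i)$ are $\mathcal B$-measurable. It is thus enough to bound $V_j$ from below, where $V_i=\E[\Var(\xi_i\mid\mathcal B)]$.

The variable $\tilde X_i(1)$ has mean $a_i=f'_i(\theta_i)$ and variance $d_i=-f''_i(\theta_i)$, and $\tilde X_i$ is independent of $(\mathcal B,\xi_{i+1})$. Therefore $V_i=a_i^2V_{i+1}+d_i/\theta_{i+1}$, and
\[
V_j\ge\sum_{i=j}^{l-1}(a_j\cdots a_{i-1})^2\frac{d_i}{\theta_{i+1}} .
\]
On the other hand, the chain rule for $v_1=f_{l-1}\circ\dots\circ f_j$ gives
\[
-v_1''(\theta_j)=\sum_{i=j}^{l-1}(a_j\cdots a_{i-1})^2\,d_i\,(a_{i+1}\cdots a_{l-1}).
\]
By concavity $a_r\le\theta_{r+1}/\theta_r$, so $a_{i+1}\cdots a_{l-1}\le\theta_l/\theta_{i+1}$. Hence $V_j\ge-v_1''(\theta_j)/\theta_l$. This is positive, because $v_1$ is a bounded non-constant Laplace exponent. Finally, the coalescents $C^\lambda$ are functions of $\cR$ and of the independent process $\Pi$.
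\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(\textit{i}) Suppose that \eqref{G} fails. All lineages are c\`adl\`ag by Theorem \ref{thm:dich}. If $\hX_t(x)=\hX_t(y)$, then the rational lineages started between $x$ and $y$ coincide from time $t$ on. By continuity in space, so do those of $x$ and $y$.

Under \eqref{G}, for each rational $s>0$ the function $\hX_s$ is a left-continuous step function. Every $y>0$ therefore follows a rational lineage from time $s$ on. This gives both claims at positive times. Right-continuity at time $0$ follows by enclosing $y$ between two rationals.

(\textit{ii}) Fix $t\in[0,\infty]$. If $i\not\sim i+1$ in $C^\lambda(t)$, then $[J^\lambda_i,J^\lambda_{i+1}]$ meets $\cR(t)$. Indeed, otherwise this compact interval would lie in $\cO(r)$ for some finite $r\le t$, and $\hX_r$ would be constant on it. Conversely, let $z\in\cR(t)$. Either $z<J^\lambda_2$, or $J^\lambda_{i-1}<z<J^\lambda_{i+1}$ for some $i\ge2$, in which case $i-1\not\sim i$ or $i\not\sim i+1$. Hence
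\[
d(\cR^\lambda(t),\cR(t))\le\eta_\lambda+2/\lambda\qquad\text{for all }t\in[0,\infty],
\]
and \eqref{eq:eta} applies.

(\textit{iii}) Under \eqref{G}, this is \cite[Theorem 4.24]{FMM}. Assume that \eqref{G} fails, and let $\cO'$ be the set where $\hX_{t,t+s}$ is locally constant. It has the required law and independence. By \eqref{eq:recover}, $\Lambda_t(\cR(t),\cdot)=\hX_t$. Since $\hX_{t+s}=\hX_{t,t+s}\circ\hX_t$ and $\hX_t$ is continuous, the right side of \eqref{eq:markov} is contained in the left side.

Conversely, let $y\in\cO(t+s)\setminus\cO(t)$ and $z=\hX_t(y)$. The map $\hX_t$ sends a small neighbourhood of $y$ onto a non-trivial interval which contains $z$ and on which $\hX_{t,t+s}$ is constant. If $z\notin\cO'$, then $z$ is an endpoint of this interval and of a component of $\cO'$. In that case $\hX_t$ is constant on one side of $y$, so $X_{-t,0}$ jumps, or is killed, at $z$. But the endpoints of the components of $\cO'$ form a countable set independent of $X_{-t,0}$. Almost surely, none of them is such a point.

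(\textit{iv}) We claim that $v_t(q)/v_t(1)\to\Phi(q)$ for all $q>0$. If $\Psi$ has a root $\rho\in(0,\infty)$, then $\gamma=0$ and $v_t(q)\to\rho$, so the claim holds. Otherwise $\Psi$ has a constant sign, and
\[
\partial_q\log v_t(q)=\frac{\Psi(v_t(q))}{v_t(q)}\,\frac1{\Psi(q)} .
\]
Locally uniformly in $q$, $v_t(q)$ tends to $0$ if $\Psi>0$, and to $\infty$ if $\Psi<0$. In both cases $\Psi(v_t(q))/v_t(q)\to\gamma$, which proves the claim.

As a pointwise limit of Laplace exponents, $\Phi$ is the exponent of a subordinator $X^\Phi$. By Lemma \ref{lem:box}, $C^\lambda(\infty)$ has i.i.d.\ block sizes with $\E[(1-z)^{\#C_1^\lambda(\infty)}]=1-\Phi(\lambda z)/\Phi(\lambda)$. It therefore has the law of the partition obtained by sampling $X^\Phi$ with intensity $\lambda$. The estimate in (\textit{ii}) applies to $X^\Phi$ as well, and letting $\lambda\to\infty$ identifies the law of $\cR(\infty)$. Finally, the range of $X^\Phi$ is a.s.\ $\{0\}$ if and only if $\Phi$ is constant, that is, if and only if $\gamma=0$.
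\end{proof}

\section{Consistent families of consecutive coalescents}\label{sec:class}

We now show that the collections of Section \ref{sec:genealogy} can be recognized without mentioning branching processes. This is a backward analogue of the classification of growing Galton--Watson forests in \cite{DW}. At a fixed time, the link between sampling consistency and subordinators is close to the one found by Gnedin and Pitman \cite{GP}.

\begin{definition}
A family $(C^\lambda,\lambda>0)$ of consecutive coalescents is \emph{consistent} if it has the following properties.
\begin{itemize}
\item[(a)] For all $\lambda$, $t$ and $p\in(0,1)$, the $p$-thinning of $C^\lambda(t)$ has the law of $C^{p\lambda}(t)$.
\item[(b)] There are continuous maps $w_t:(0,\infty)\to(0,\infty)$, with $w_{t+s}=w_s\circ w_t$ and $w_t(\lambda)\to\lambda$ as $t\to0$, such that the transition of $C^\lambda$ from time $t$ to time $t+s$ is the coagulation by an independent copy of $C^{w_t(\lambda)}(s)$.
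\item[(c)] For all $\lambda$, as $t\to0$, $\P(\#C^\lambda_1(t)=1)\to1$ and $\P(\#C^\lambda_1(t)=\infty)=o(t)$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:class}
A family is consistent if and only if there is a branching mechanism $\Psi$ such that each $C^\lambda$ has the law of the coalescent defined in Section \ref{sec:genealogy}. The mechanism is unique, except that for fixed $\alpha\ge0$ the mechanisms $\alpha q\log q+aq$, $a\in\R$, all give the same family.
\end{theorem}

\begin{proof}
The coalescents of Section \ref{sec:genealogy} satisfy (a) and (b) with $w=v$. They satisfy (c) by Lemma \ref{lem:box}, since $v_t(0+)=-\int_0^t\Psi(v_s(0+))\dd s=o(t)$.

Conversely, consider a consistent family, and set $f^\lambda_t(z)=1-\E[(1-z)^{\#C^\lambda_1(t)}]$ for $z\in(0,1]$. Thinning replaces each block size by a binomial variable and discards the empty blocks. So (a) reads
\[
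f^{p\lambda}_t(z)=f^\lambda_t(pz)/f^\lambda_t(p).
\]
It follows that $\phi_t(q)=f^\lambda_t(q/\lambda)/f^\lambda_t(1/\lambda)$ does not depend on $\lambda\ge q\vee1$, and that $f^\lambda_t(z)=\phi_t(\lambda z)/\phi_t(\lambda)$. The derivatives of $f^\lambda_t$ alternate in sign on $(0,1)$. Hence $\phi_t$ is a Bernstein function, that is, the Laplace exponent of a subordinator.

By (b), $f^\lambda_{t+s}=f_s^{w_t(\lambda)}\circ f^\lambda_t$. With $k_t(\lambda)=w_t(\lambda)/\phi_t(\lambda)$, this becomes
\begin{equation}\label{eq:comp}
\frac{\phi_{t+s}(q)}{\phi_{t+s}(\lambda)}=\frac{\phi_s(k_t(\lambda)\phi_t(q))}{\phi_s(w_t(\lambda))}
\end{equation}
for $q\le\lambda$, and then for all $q>0$ by analyticity. By (c), $\phi_t$ is non-constant, hence strictly increasing, for small $t$. By \eqref{eq:comp}, the same is true for all $t$. We distinguish two cases.

Suppose first that every $k_t$ is constant. Then $(w_t)$ is a composition semigroup of Bernstein functions which tends to the identity as $t\to0$. By the classification of stochastically continuous CSBPs with values in $[0,\infty]$ (see \cite{Sil} and \cite[Theorem 1.1]{KW}), there are a mechanism $\Psi$ and a killing rate $\kappa\ge0$ such that $\partial_tw_t=\kappa-\Psi(w_t)$. If $\kappa>0$, then $w_t(0+)\ge\kappa t/2$ for small $t$. This contradicts (c), because $\P(\#C^\lambda_1(t)=\infty)=w_t(0+)/w_t(\lambda)$. So $w=v$, and the transitions are those of Section \ref{sec:genealogy}.

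Suppose now that some $k_t$ is not constant. Its values then fill a non-trivial interval $I$. By \eqref{eq:comp}, for every $s$ and all $k,k'\in I$, the ratio $\phi_s(kr)/\phi_s(k'r)$ is constant for $r$ in the range of $\phi_t$. By analyticity it is constant on $(0,\infty)$. Thus $r\phi'_s(r)/\phi_s(r)$ takes the same value at $kr$ and at $k'r$, so it is locally constant, hence constant. We obtain $\phi_s(q)=q^{p(s)}$ with $p(s)\in(0,1]$. Then \eqref{eq:comp} gives $p(t+s)=p(t)p(s)$, so $p(s)=e^{-\alpha s}$ for some $\alpha\ge0$. The laws do not depend on $\lambda$, and they are those of the mechanism $\alpha q\log q$.

Finally, if two mechanisms give the same family, then $\tilde v_t=k_tv_t$ for constants $k_t$, continuous in $t$, with $k_0=1$. The two semigroup identities show that $v_s(k_tr)/v_s(r)$ does not depend on $r$. If $k_t\ne1$ for some $t$, the preceding argument shows that $v_s(q)$ is a multiple of $q^{e^{-\alpha s}}$ for some $\alpha\ge0$. Differentiating at $s=0$ gives $\Psi(q)=\alpha q\log q+aq$. Conversely, for these mechanisms $v_t(q)/v_t(1)=q^{e^{-\alpha t}}$, whatever the value of $a$.
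\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Neveu's CSBP}

Let $\Psi(q)=q\log q$, so that $\pi(\dd h)=h^{-2}\dd h$, $v_t(\lambda)=\lambda^{e^{-t}}$, and \eqref{G} fails. The lineages solve \eqref{eq:sde} with $b(y)=(1-\gamma_E)y-y\log y$, where $\gamma_E$ is Euler's constant. All the coalescents $C^\lambda$ have the same law, with rates $1/(k(k-1))$. Theorem \ref{thm:dich} gives
\[
\lambda^{-e^{-t}}\,\#C^\lambda_{|[\lambda y]}(t)\longrightarrow\hX_t(y)\qquad\text{a.s., locally uniformly in }(t,y).
\]
In \cite[Lemma 6.4]{FMM}, this limit was obtained in law, for finitely many times. Here $\gamma=0$, so any two individuals have a common ancestor.

\subsection{A supercritical population without a common ancestor}

Let $\Psi(q)=-q-\sqrt q$. The CSBP is increasing and explosive, and $v_t(q)=\big((1+\sqrt q)e^{t/2}-1\big)^2$. We have $\gamma=\Psi'(\infty)=-1$ and
\[
\Phi(q)=\tfrac14\big(1+2\sqrt q+q\big).
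\]
The limiting subordinator has a killing term, a stable part and a drift. The final partition therefore consists of one unbounded family, infinitely many bounded families, and a set of positive measure of individuals whose lineages never merge with any other. In particular, the convergence to the one-block partition, stated for supercritical mechanisms in \cite[Proposition 4.18]{FMM}, requires the case $\Psi'(\infty)<0$ to be excluded. This case cannot occur under Grey's condition.

\end{document}
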